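\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[$p$--adic asymptotics of Gromov--Witten invariants]
{$p$--adic asymptotics of the genus zero Gromov--Witten invariants of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_d$ be the number of rational plane curves of degree $d$ through $3d-1$
generic points. For every prime $p$ we determine $\liminf v_p(N_d)/d$, or
equivalently the $p$--adic radius of convergence of the Gromov--Witten potential
of $\PP^2$. For $p\equiv2\bmod 3$ the lower limit is $3/((p-1)(2p-1))$, unless
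$p$ satisfies an explicit congruence. The first exceptional prime is $23$. For
exceptional primes the lower limit is larger, and it is given by a formula
involving one integer computed over $\F_p$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the powers of a prime which divide the number $N_d$ of
complex rational plane curves of degree $d$ through $3d-1$ generic points. These
numbers are given by $N_1=1$ and Kontsevich's recursion \cite{KM}
\begin{equation}\label{K}
N_d=\sum_{i+j=d}N_iN_j\,i^2j\left[j\binom{3d-4}{3i-2}-i\binom{3d-4}{3i-1}\right].
\end{equation}
Their size with respect to an absolute value of $\Q$ is governed by the radius
of convergence of the potential
$$\varphi(\tau)=\sum_{d\ge1}N_d\frac{\tau^{3d-1}}{(3d-1)!}\ .$$
For the archimedean absolute value the subject goes back to Di Francesco and
Itzykson \cite{DI}; see \cite{GTX} for recent results in all genera. If $v_p$ is
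the $p$--adic valuation and $p^{-\sigma_p}$ is the $p$--adic radius of $\varphi$,
then
\begin{equation}\label{rad}
\liminf_{d\to\infty}\frac{v_p(N_d)}d=3\Big(\frac1{p-1}-\sigma_p\Big).
\end{equation}
The integrality of $N_d$ gives only $\sigma_p\le1/(p-1)$.

The tables of Gr\"unberg and Moree (\cite{GM}, Section 5.1) indicate that this
bound can be improved for some primes. They observed experimentally that $2^l$
divides $N_d$ for $d>l+1$, and that each of $5,11,17,23,29$ divides $N_d$ for all
large $d$. Arroyo, Brugall\'e and L\'opez de Medrano \cite{ABL} deduced from
(\ref{K}) that $v_2(N_d)\ge\lfloor (d-1)/2\rfloor$. For the small quantum
connection, $p$--adic convergence results were obtained by Seidel \cite{Se}. We
have not found in the literature a determination of $\sigma_p$, or a conjectural
value for any odd $p\equiv2\bmod3$.

To state the answer, define rational numbers $q_n$ by $q_0=1$, $q_n=0$ for $n<0$,
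and, for $n\ge1$,
$$n^3q_n=q_{n-3}\quad\text{if }3\mid n,\qquad
n^3q_n=q_{n-3}+q_{n-1}\quad\text{if }3\nmid n .$$
For $p\equiv5\bmod 6$, let $\kappa_p\in\F_p$ be the residue of $q_{p-1}+q_{p-3}$.
In Section \ref{modp} we attach an integer $h(p)$ to every prime $p\ge5$, by a
finite computation with $3\times3$ matrices over $\F_p$. We put $h(2)=2$ and
$h(3)=1$.

\begin{theorem}\label{main}
For every prime $p$,
\begin{equation}\label{slope}
\liminf_{d\to\infty}\frac{v_p(N_d)}d=\frac{h-1}{(p-1)\lfloor hp/3\rfloor},
\qquad h=h(p).
\end{equation}
If $p\equiv1\bmod6$, then $h=1$. If $p\equiv5\bmod6$, then $2\le h<p$, and $h=2$
if and only if $\kappa_p\neq0$. Furthermore, for every $p\equiv2\bmod3$ and every
$d\ge1$,
\begin{equation}\label{bound}
v_p(N_d)\ge v_p\big((3d-1)!\big)-\frac{6d-3}{2p-1}\ .
\end{equation}
\end{theorem}

For $p=5,11,17,23,29$ one finds $\kappa_p=3,5,1,0,23$. Thus the lower limit
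equals $1$, $\frac1{12}$, $\frac1{70}$, $\frac1{176}$, $\frac1{532}$ for
$p=2,5,11,17,29$, and at these primes the radius of $\varphi$ is
$p^{-2/(2p-1)}$. The condition on $\kappa_p$ cannot be dropped: for $p=23$ the
radius is strictly larger.

The lower bound carries over to the invariants $N_{g,d}$ which count curves of
genus $g$ and degree $d$ through $3d-1+g$ generic points.

\begin{corollary}\label{cor}
For every $g\ge0$ and every prime $p\equiv2\bmod3$,
$$\liminf_{d\to\infty}\frac{v_p(N_{g,d})}d\ \ge\
\liminf_{d\to\infty}\frac{v_p(N_d)}d\ \ge\ \frac3{(p-1)(2p-1)}\ .$$
\end{corollary}

We parametrize the potential by a variable $s$ in which the eigenvalues of
quantum multiplication by the Euler field are linear. Up to a $p$--adically small
error, the flat coordinates and the second derivatives of the potential are
integral power series in $s$ and $s^p/p!$. The radius is then determined by the
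change of variable from $s$ to $\tau$.

\section{The quantum connection of the plane}

This section contains four auxiliary statements. Matrices are written in the
basis $e_0,e_1,e_2$ of powers of the class of a line, and $E_{ij}$ are the matrix
units. The full potential is $F=\frac12t_0^2t_2+\frac12t_0t_1^2+\Phi$, where
$$\Phi=\lambda\,\varphi(\tau),\qquad \lambda=e^{t_1/3},\qquad\tau=\lambda t_2 .$$
Subscripts on $F$ and $\Phi$ denote derivatives in $t_0,t_1,t_2$. Comparing
coefficients gives
\begin{equation}\label{Phi}
2\Phi=18\Phi_{11}-9t_2\Phi_{12}+t_2^2\Phi_{22}.
\end{equation}
The operators $C_k$ of quantum multiplication by $e_k$ commute and have entries
$(C_k)_{ij}=F_{k,j,2-i}$. Put $\mu=\operatorname{diag}(-1,0,1)$ and
$$U=t_0+3C_1-t_2C_2=t_0+\begin{pmatrix}0&2\Phi_{12}&3\Phi_{22}\\
3&\Phi_{11}&2\Phi_{12}\\-t_2&3&0\end{pmatrix}.$$
Then $\partial_kU=C_k+[C_k,\mu]$, so the operators $\partial_k+C_k/z$ and
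$\nabla=z\partial_z-U/z+\mu$ commute with each other (see \cite{Du}). At $t=0$ we
have $C_k=\Lambda^k$ and $U=3\Lambda$, where $\Lambda=E_{10}+E_{21}+E_{02}$. We
write $\nabla^0$ for $\nabla$ at $t=0$.

The next lemma is an explicit instance of the overconvergence of covariantly
constant endomorphisms studied in \cite{Se}. The valuation of a matrix is the
least valuation of its entries.

\begin{lemma}\label{flat}
There is a matrix $A=\sum_{k\ge0}A_kz^k$ over $\Q[[z]]$ which commutes with
$\nabla^0$ and satisfies $A_0=\Lambda^2$ and $A^3=1$. If $X=\sum X_kz^k$ is a
power of $A$, then
$$v_p(X_k)\ge\max(0,\lfloor k/p\rfloor-1)\quad\text{for }p\ge5,\qquad
v_2(X_k)\ge\tfrac25(k-2).$$
\end{lemma}

\begin{proof}
A series $X$ commutes with $\nabla^0$ if and only if
\begin{equation}\label{rec}
3[\Lambda,X_{k+1}]=kX_k+[\mu,X_k],\qquad k\ge-1 .
\end{equation}
A solution is determined by $X_0$. Indeed, if $X_k$ is its first nonzero
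coefficient, then $X_k$ commutes with $\Lambda$, so it is a polynomial in
$\Lambda$. Multiplying (\ref{rec}) by $\Lambda^j$ and taking traces gives
$k\tr(\Lambda^jX_k)=0$ for all $j$. Hence $k=0$.

We exhibit two solutions, $A$ and $B$. The \emph{type} of an integer $k$ is
$k\bmod6$ in the case of $A$, and $(k+4)\bmod 6$ in the case of $B$. In both
cases $X_k=\alpha_kV_k$, where $\alpha_0=-\frac12$,
$\alpha_{k+1}=r_k\alpha_k$, and
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{type of }k&V_k&r_k\\\hline
0&2(k-1)E_{20}-(k+2)(E_{01}+E_{12})&(k+2)(k-1)/3\\
1&E_{10}-E_{21}&(k+1)/9\\
2&E_{00}-2E_{11}+E_{22}&-k/3\\
3&E_{01}-E_{12}&(k-1)/(9(k+1))\\
4&(k-2)(E_{10}+E_{21})-2(k+1)E_{02}&(k+1)(k-2)/3\\
5&E_{00}-E_{22}&k/(9(k+1))
\end{array}$$
One checks (\ref{rec}) row by row, using $[\mu,E_{ij}]=(i-j)E_{ij}$ and
$[\Lambda,E_{ij}]=E_{i+1,j}-E_{i,j-1}$, with subscripts modulo $3$ in the latter
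formula. Since $A_0=\Lambda^2$ and $B_0=\Lambda$, uniqueness gives $A^2=B$ and
$A^3=1$.

By the table, an integer $m$ of type $2$ occurs in the numerators of
$r_{m-2},\dots,r_{m+2}$, and one of type $5$ in the numerators of
$r_{m-1},r_m,r_{m+1}$. One of type $0$ or $4$ occurs in the denominator of
$r_{m-1}$. Apart from signs and powers of $3$, there are no other factors.

Let $p\ge5$, $e\ge1$ and $I=\lfloor k/p^e\rfloor$. The multiples
$p^e,2p^e,\dots,Ip^e$ enter $\alpha_k$ with exponents which follow periodically
one of the patterns
$$(0,5,0,-1,3,-1),\qquad(3,-1,0,5,0,-1).$$
The only exception is the last multiple, for which $5$ may drop as low as $2$,
and $3$ as low as $1$. Larger multiples do not occur in denominators. In all
cases the sum of the exponents is at least $\max(0,I-1)$. Summing over $e$ gives
the first estimate.

Let $p=2$. For $k=0,\dots,13$ the values of $v_2(A_k)$ and $v_2(B_k)$ are
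$$0,0,1,2,2,2,2,4,7,10,13,15,14,14\quad\text{and}\quad
0,0,0,1,3,5,7,8,6,6,7,8,8,8 .$$
Let $j$ be of type $0$, so that $j=6n$ for $A$ and $j=6n+2$ for $B$. Then
$$v_2(\alpha_j)\ge-1-v_2(j!)+6\sum v_2(m)\ge-j+6\sum v_2(m),$$
where $m$ runs over the $n$ integers of type $2$ between $0$ and $j$. They are
even, every second one is divisible by $4$, and for $n\ge3$ one is divisible by
$8$. Hence $v_2(\alpha_j)\ge3n+1$ for $n\ge3$. This also holds for $n=2$, where
the values are $13$ and $7$.

For $j\le k\le j+5$ we have
$v_2(\alpha_k)\ge\min(v_2(\alpha_j),v_2(\alpha_{j+6}))$. Indeed, in this range the
valuation can fall only from $j+3$ to $j+4$. If it does, then $4\mid j+4$, and so
$v_2(\alpha_{j+4})=v_2(\alpha_{j+6})$. Since $3n+1\ge\frac25(6n+5)$ for $n\ge2$,
the second estimate follows.
\end{proof}

We shall use the formal Birkhoff factorization. Let $X$ be a power series without
constant term in one or several parameters, whose coefficients are matrices of
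formal Laurent series in $z$. There is a unique factorization
$$1+X=(1+X_-)(1+X_+)$$
in which $X_\pm$ have no constant term in the parameters, $X_-$ contains only
negative powers of $z$, and $X_+$ only nonnegative ones. It is found degree by
degree in the parameters from
\begin{equation}\label{fac}
X_-+X_+=X-X_-X_+ .
\end{equation}
Denote by $\Psi(1+X)$ the coefficient of $z^{-1}$ in $X_-$.

Recovering a Frobenius manifold from such a factorization is a standard method
(see \cite{Du,Bar}). We prove the form that we need. Let $\xi^3-P(\tau)\xi-Q(\tau)$
be the characteristic polynomial of the traceless part of $U(0,0,\tau)$. Both $P$
and $Q$ converge on the open disc of convergence of $\varphi$, and $N_1=N_2=1$
gives
\begin{equation}\label{P}
P=\tfrac13\Phi_{11}^2+12\Phi_{12}-3\tau\Phi_{22}=9\tau+\tfrac7{12}\tau^4+\dots
\end{equation}

\begin{lemma}\label{curve}
Put $Z(s)=\Psi(e^{sA/z})$. There is a formal curve $t(s)=(0,0,s)+O(s^2)$ along
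which
\begin{gather}
t_i=Z_{i0},\quad\Phi_{11}=Z_{11}-Z_{00},\quad\Phi_{12}=Z_{01},\quad
\Phi_{22}=1+Z_{02},\label{entries}\\
\lambda^2P(\tau)=9s,\qquad\lambda^3Q(\tau)=27+s^3.\label{spec}
\end{gather}
\end{lemma}

\begin{proof}
Let $L(t,z)=1+L_1/z+\dots$ solve $z\partial_kL=LC_k$ with $L(0,z)=1$. Then
$(L_1)_{ij}=F_{j,2-i}(t)-F_{j,2-i}(0)$. Conjugation by $L$ takes
$\partial_k+C_k/z$ to $\partial_k$, so $L\nabla L^{-1}=\nabla^0$. Therefore
$\tilde A=L^{-1}AL$ satisfies
$$\partial_k\tilde A=-[C_k,\tilde A]/z,\qquad
z\partial_z\tilde A+[\mu,\tilde A]=[U,\tilde A]/z .$$
The vector $e_0$ is cyclic for $U$. Hence the centralizer of $U$ over $\Q[[t]]$
consists of the polynomials in $U$, and it has the basis $C_0,C_1,C_2$.

Suppose that $\tilde A$ has no negative powers of $z$ up to order $n$ in $t$. By
the second equation, to that order $[U,\tilde A]$ is divisible by $z$, and hence
so is each $[C_k,\tilde A]$. By the first equation, $\tilde A$ has no negative
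powers up to order $n+1$. Thus it has none at all, and
$\tilde A|_{z=0}=\sum\xi_k(t)C_k$ with $\xi(0)=(0,0,1)$.

Let $t(s)$ be the integral curve of the vector field $\xi$ through $0$, and put
$M=L(t(s),z)^{-1}e^{sA/z}$. Then
$\partial_sM=z^{-1}(\tilde A-\tilde A|_{z=0})M$, so $M$ has no negative powers of
$z$. Hence $e^{sA/z}=LM$ is the Birkhoff factorization. This gives $Z=L_1$, which
is (\ref{entries}).

Next, $e^{-sA/z}\nabla^0e^{sA/z}=\nabla^0-sA/z$, so
$\nabla=M(\nabla^0-sA/z)M^{-1}$. The coefficients of $z^{-1}$ show that $U(t(s))$
is conjugate to $3\Lambda+s\Lambda^2$, whose characteristic polynomial is
$\xi^3-9s\xi-27-s^3$. Since
$U(t)=t_0+\lambda\cdot\lambda^{-\mu}U(0,0,\tau)\lambda^{\mu}$, we obtain
(\ref{spec}).
\end{proof}

Fix a prime $p\ne3$ and a rational number $\sigma>0$. Let $K$ be a finite
extension of $\Q_p$ which contains the cube roots of unity and an element $\varpi$
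of valuation $\sigma$. Let $\cO$ be its ring of integers and $\mathfrak m$ the
maximal ideal. Put
$$\omega\Big(\sum f_ns^n\Big)=\inf_n\,(v_p(f_n)+n\sigma),\qquad S=s/\varpi .$$
If $\omega(f)$ is finite, divide $f$ by a constant of valuation $\omega(f)$ and
reduce the resulting element of $\cO[[S]]$ modulo $\mathfrak m$. This gives a
nonzero series $\bar f$, defined up to a scalar. Call $f$ \emph{overconvergent}
if its radius of convergence exceeds $p^{-\sigma}$. In that case $\bar f$ is a
polynomial.

\begin{lemma}\label{crit}
Assume that the entries of $Z$ are overconvergent and that
$$\omega(Z)>0,\qquad\omega(t_2)=\sigma,\qquad\omega(t_1)\ge\tfrac1{p-1}.$$
Put $T=\tau/\varpi$. Then $\cO[[T]]=\cO[[S]]$, the entries of
$U(0,0,\tau)-3\Lambda$ lie in $\mathfrak m[[T]]$, and $\sigma_p\le\sigma$.
Moreover, $\sigma_p=\sigma$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\deg\bar t_2>1$;
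\item[(ii)] $\deg\bar t_2=1$, $\omega(t_1)=\frac1{p-1}<3\sigma$, and $\bar t_1$ is
a monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$ one has $v_p(n!)\le(n-1)/(p-1)$, with equality exactly when $n$ is a
power of $p$. Hence $\omega(\lambda-1)\ge1/(p-1)$. So $T=S+O(S^2)$ lies in
$\cO[[S]]$ and has reduction $\bar t_2$. This gives $\cO[[T]]=\cO[[S]]$, and
$\omega$ may be computed in either of the variables $s$, $\tau$. The claim on
$U(0,0,\tau)$ follows from (\ref{entries}). By (\ref{Phi}), $\omega(\varphi)$ is
finite, so $\sigma_p\le\sigma$.

Suppose that $\sigma_p<\sigma$. Then $P$ and $Q$ are overconvergent in $\tau$.

In case (i), the first equation of (\ref{spec}) shows that, modulo $\mathfrak m$,
$S$ is a polynomial in $T$. But $T$ is a polynomial of degree $>1$ in $S$, which is
a contradiction.

In case (ii) we have $T\equiv S$ modulo $\mathfrak m$. The second equation of
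(\ref{spec}) reads $Q-27=27(e^{-t_1}-1)+s^3e^{-t_1}$. Since $3\sigma>1/(p-1)$, the
reduction of $Q-27$ is that of $e^{-t_1}-1$. The latter equals
$\sum_{j\ge0}c_j\bar t_1^{\,p^j}$ with all $c_j\neq0$. It is not a polynomial,
which is again a contradiction.
\end{proof}

\section{Reduction modulo $p$}\label{modp}

In this section $p\ge5$. Let $\exp_p(X)=\sum_{n<p}X^n/n!$. By Lemma \ref{flat},
the matrix
$$\tilde Z(y,s)=\Psi\big(\exp_p(yA^p/z^p)\,\exp_p(sA/z)\big)
=s\Lambda^2+y\,(A^p)_{p-1}+\dots$$
has entries in $\Z_p[[y,s]]$. Let $\Gamma$ be the image of $\tilde Z(y,0)$ over
the ring $R=\F_p[y]/(y^p)$. We define $h(p)$ as the largest $h\le p$ such that
$y^h$ divides both $\Gamma_{10}$ and $\Gamma_{20}$. It is computed in finitely many
steps from the table above and (\ref{fac}).

Give $E_{ij}$, $z$, $s$, $y$ the degrees $i-j$, $1$, $-1$, $-p$ in $\Z/3$. By the
table, $A$ has degree $2$, so the matrices which we factorize have degree $0$.
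Hence
\begin{equation}\label{grad}
y^ms^n\ \text{occurs in }\tilde Z_{ij}\text{ or }Z_{ij}\text{ only if }\
pm+n\equiv i-j-1\bmod3 .
\end{equation}
In particular, $y^m$ occurs in $\Gamma_{10}$ only if $3\mid m$, and in
$\Gamma_{20}$ only if $pm\equiv1\bmod3$.

\begin{lemma}\label{h}
If $p\equiv1\bmod6$, then $h(p)=1$. If $p\equiv5\bmod6$, then $2\le h(p)<p$, and
$h(p)=2$ if and only if $\kappa_p\neq0$.
\end{lemma}

\begin{proof}
In the first case $A^p=A$, and $p-1$ has type $0$. In the second case $A^p=B$, and
$p-1$ has type $2$. In both cases the table shows that $\alpha_{p-1}$ is a
$p$--adic unit. In the first case we get $\Gamma_{20}=-4\alpha_{p-1}y+\dots$, so
$h(p)=1$.

Let $p\equiv5\bmod6$, and put $a=\Gamma_{00}$ and $c=\Gamma_{20}$. Then
$a=\alpha_{p-1}y+\dots$ generates the maximal ideal of $R$. By (\ref{grad}), we have
$y^2\mid c$ and $y^3\mid\Gamma_{10}$. So it suffices to prove that $c\ne0$, and that
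$y^3\mid c$ if and only if $\kappa_p=0$.

\smallskip\emph{A scalar equation.}
Over $R$ the matrix $G=\exp_p(yB/z^p)$ commutes with $\nabla^0$. If $G=G_-G_+$ is
its factorization, then $G_-^{-1}\nabla^0G_-=G_+\nabla^0G_+^{-1}$. Comparing powers
of $z$ on the two sides, we see that this operator equals $z\partial_z-W/z+\mu$,
where $W=3\Lambda+\Gamma+[\Gamma,\mu]$ is conjugate to $3\Lambda$.

Let $*$ be the reflection in the antidiagonal. The table gives $B^*(-z)=B(z)$, so
$G^*(-z)G(z)=1$. By uniqueness of the factorization, $G_-$ satisfies the same
identity, and hence $\Gamma^*=\Gamma$. Thus
$$W=\begin{pmatrix}a&b&W_{02}\\3&-2a&b\\-c&3&a\end{pmatrix},\qquad
\tr W^2=0,\qquad\det W=27 .$$

Put $x=1/z$ and $\theta=x\partial_x$. Horizontal vectors satisfy
$\theta v=\mu v-xWv$. For any matrix of the displayed shape with lower left entry
$0$, this system can be written in terms of $f=v_2/x$ as
$$3v_1=-(\theta+ax)f,\qquad 3xv_0=-(\theta-2ax)v_1-bx^2f,$$
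$$(\theta+ax)(xv_0)=-bx^2v_1-W_{02}x^3f .$$
Eliminating $v_0$ and $v_1$ gives
\begin{equation}\label{scalar}
\big(\theta^3+ax-3(a^2+2b)x^2(\theta+1)+(\det W)x^3\big)f=0 .
\end{equation}

Over $\Q$, the operator $\nabla^0$ has the horizontal vector $v^0=xe_2+O(x^2)$
given by $f=\sum(-1)^nx^{3n}/n!^3$. It is $p$--integral modulo $x^{3p-1}$. Hence,
over $R$, the vector $G_-^{-1}v^0=xe_2+O(x^2)$ solves the system for $W$ modulo
$x^{3p-1}$.

\smallskip\emph{Proof that $c\ne0$.}
Suppose that $c=0$. Then $\tr W^2=0$ gives $a^2+2b=0$. Let
$D=x^{-1}\theta^3+27x^2$ act on $\F_p[x]/(x^p)$. By (\ref{scalar}), the equation
$(D+a)f=0$ has a solution in $R[x]/(x^p)$ with constant term $1$. So
$\det(D+a)=0$ in $R=\F_p[a]/(a^p)$, which means that $D$ is nilpotent. We show
that, on the contrary, $\tr D^{3j}\neq0$ for $j=(p+1)/6$.

We have $Dx^n=n^3x^{n-1}+27x^{n+2}$. Consider the $\binom{3j}j$ paths from $0$ to
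$0$ with $2j$ steps $-1$ and $j$ steps $+2$. Let $\eta_1,\dots,\eta_{2j}$ be the
heights at which the down steps of a path start. Then
$$\tr D^{3j}=27^j\sum_{\text{paths}}\ \sum_{n\in\F_p}\ \prod_i(n+\eta_i)^3 .$$
The product has degree $p+1$ in $n$. Its sum over $\F_p$ is therefore minus its
coefficient of $n^{p-1}$. As $6j=1$ in $\F_p$, this sum equals
$$\tfrac32\sum\eta_i^2-\tfrac92\Big(\sum\eta_i\Big)^2
=\tfrac92\sum_{i<i'}(\eta_i-\eta_{i'})^2 .$$

We compute the mean of the last sum over all paths, in $\Q$. The sum is invariant
under cyclic rotation of the steps. So we may average instead over all
distributions of $j$ identical up steps among the $2j$ cyclic gaps between down
steps. The number of up steps in $r$ given gaps has the beta-binomial law, with
mean $r/2$ and variance $3r(2j-r)/(4(2j+1))$. Hence $(\eta_{i+r}-\eta_i)^2$ has
mean $3r(2j-r)/(2j+1)$, and the sum over all pairs has mean $j^2(2j-1)$. Therefore
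$$\tr D^{3j}=\tfrac92\cdot27^j\binom{3j}jj^2(2j-1),$$
which is nonzero in $\F_p$ because $3j<p$.

\smallskip\emph{The coefficient of $y^2$.}
Work modulo $y^3$, so that $a^3=yc=0$ and $c(W-3\Lambda)=0$. Now $\tr W^2=0$ reads
$a^2+2b=c$. The gauge transformation $v=(1-cx\Lambda^2)v'$ replaces $W$ by
$W+c(E_{20}-2E_{01}-2E_{12})$. The new matrix has lower left entry $0$ and
determinant $27$, and its value of $a^2+2b$ is $-3c$. By (\ref{scalar}), there are
$f_0=1,f_1,\dots,f_p$ with
$$n^3f_n+af_{n-1}+9c(n-1)f_{n-2}+27f_{n-3}=0,\qquad1\le n\le p .$$

Solve these equations for $n<p$. The part of $f_n$ not involving $c$ is
$(-27)^{\lfloor n/3\rfloor}(-a)^{n\bmod3}q_n$. A term involving $c$ comes from
exactly one step of length $2$ in the recursion, all other steps having length
$3$. Write $p=3\ell+2$. The equation for $n=p$ becomes
$$\kappa_pa^2=9c\,\Sigma,\qquad
\Sigma=\sum_{j=0}^{\ell}
\frac{3j+1}{(3\cdot6\cdots3j)^3\,\big((3j+2)(3j+5)\cdots(p-3)\big)^3}\ .$$
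In $\F_p$ we have $(3j+2)\cdots(p-3)=(-3)^{\ell-j}(\ell-j)!$ and
$3j+1=-\frac32(\ell-2j)$. Writing $\ell=2m+1$, we find that $\Sigma$ is a unit
times
$$\sum_{j=0}^{\ell}(-1)^j(\ell-2j)\binom{\ell}j^3=2(-1)^m\frac{(3m+1)!}{m!^3}\ .$$
Here the terms $j$ and $\ell-j$ are equal, and the sum over $j\le m$ is evaluated
by Dougall's terminating very well-poised ${}_5F_4$ formula (\cite{Ba}, Section
4.3) with parameters $-\ell,-\ell,-\ell,-m$. Since $3m+1<p$, we get $\Sigma\ne0$.
Thus $c$ vanishes modulo $y^3$ if and only if $\kappa_p=0$.
\end{proof}

\begin{remark}
The equation $\det(D+a)=0$ is a condition modulo $p$ on the accessory parameter of
the operator $\theta^3+ax+27x^3$. Conditions of this kind are familiar from
Dwork's accessory parameter problem; see \cite{Be}.
\end{remark}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $h$ are Lemma \ref{h}. For a matrix series
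$X=\sum X_{n,k}s^nz^k$ and $w\ge0$, put
$$\omega_w(X)=\inf_{n,k}\,(v_p(X_{n,k})+n\sigma-kw).$$
Then $\omega_w(XX')\ge\omega_w(X)+\omega_w(X')$. If $\omega_w(X)$ and
$\omega_w(X')$ are nonnegative, induction on the degree in $s$ in (\ref{fac})
gives
\begin{equation}\label{est}
\omega_w(X_\pm)\ge\omega_w(X),\qquad
\omega_w(X_\pm-X'_\pm)\ge\omega_w(X-X').
\end{equation}
Throughout the proof, $Y=sA/z$.

\smallskip\emph{The case $p\ge5$.}
Take any rational $\nu>0$, and put $\sigma=(1+\nu)/p$ and $y=s^p/p!$. Then
$\omega(y)=\nu$. We claim that
\begin{equation}\label{approx}
\omega\big(Z(s)-\tilde Z(y,s)\big)\ge1 .
\end{equation}

Write $e^Y=HG$, where $G=\sum_{n<p^2}Y^n/n!$. The series $\sum c_nY^n/n!$ with
$c_n\in\Z$ and $c_0=1$ form a group. So $H=1+\sum_{n\ge p^2}c_nY^n/n!$ with
$c_n\in\Z$. By Lemma \ref{flat}, $\omega_{1/p}(A^n)\ge-2$ for every $n$. Hence, for
$n\ge p^2$,
$$\omega_{1/p}(Y^n/n!)\ge\frac{2n}p-\frac{n-1}{p-1}-2\ge p-3\ge2 .$$
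By (\ref{est}), the factorization $H=H_-H_+$ satisfies
$\omega_{1/p}(H_\pm-1)\ge2$. In particular, $\omega(\Psi(H))\ge1$ and
$\omega_0(H_+-1)\ge2$.

For $0\le i,j<p$, the integer $(ip+j)!/(p!^i\,i!\,j!)$ is $1$ modulo $p$. So the
matrix $\tilde G=\exp_p(Y^p/p!)\exp_p(Y)$ satisfies $\omega_0(\tilde G-1)>0$ and
$\omega_0(G-\tilde G)\ge1$. Hence $\omega_0(H_+G-\tilde G)\ge1$. We have
$Z=\Psi(H)+\Psi(H_+G)$ and $\tilde Z=\Psi(\tilde G)$, so (\ref{approx}) follows from
(\ref{est}).

Since $\tilde Z$ is integral and has no constant term, we get
$\omega(Z)\ge\min(\nu,\sigma,1)$. As $\nu>0$ was arbitrary, $Z$ is overconvergent
for every such $\nu$. By (\ref{grad}) and the inequality $h<p$, there are two
cases. In both, $c$ denotes a $p$--adic unit.

Suppose that $hp\equiv1\bmod3$. Then $\Gamma_{20}$ has order $h$, and $y^{h+1}$
divides $\Gamma_{10}$. Take $\nu=1/(hp-1)$, so that $\sigma=h\nu$. By
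(\ref{approx}),
$$\omega(t_2-s-cy^h)>\sigma,\qquad
\omega(t_1)\ge\min\big(1,(h+1)\nu\big)\ge\tfrac1{p-1},$$
where the last inequality uses $h<p$. Thus $\deg\bar t_2=hp$, and Lemma
\ref{crit}(i) gives
$$\sigma_p=\frac h{hp-1}\ .$$

Suppose that $3\mid h$. Then $\Gamma_{10}$ has order $h$. Take $\nu=1/(h(p-1))$.
Since $3\le h<p$,
$$\nu<\sigma<h\nu=\tfrac1{p-1}<\sigma+\nu .$$
By (\ref{approx}), $\omega(t_2-s)>\sigma$ and $\omega(t_1-cy^h)>1/(p-1)$. Lemma
\ref{crit}(ii) gives
$$\sigma_p=\frac1p+\frac1{hp(p-1)}\ .$$

In both cases (\ref{rad}) yields (\ref{slope}). In both cases also
$\omega(Z)\ge\nu$, so $\omega(\varphi)\ge\nu$ by (\ref{Phi}) and (\ref{entries}).
With $n=3d-1$, this says that
$$v_p(N_d/n!)\ge\nu-n\sigma=-\frac np-\nu\Big(\frac np-1\Big).$$
If $p\equiv2\bmod3$, then $\nu\le1/(2p-1)$, and we obtain (\ref{bound}) for
$n\ge p$. For $n<p$ the right side of (\ref{bound}) is negative.

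\smallskip\emph{The case $p=2$.}
Take $w=2/5$. By Lemma \ref{flat}, $\omega_w(A^n)\ge-4/5$, so
$$\omega_w(Y^n/n!)\ge n\big(\sigma-\tfrac35\big)+\tfrac15,\qquad n\ge1 .$$
With $\sigma=3/5$, (\ref{est}) shows that the radius of $Z$ is at least
$2^{-3/5}$. Now take $\sigma=2/3$. Then $Z$ is overconvergent, and
$\omega_w(e^Y-1)\ge4/15$. Let $Z'$ be the coefficient of $z^{-1}$ in $e^Y$. By
(\ref{fac}) and (\ref{est}),
$$\omega(Z)\ge\tfrac4{15}-w=-\tfrac2{15},\qquad
\omega(Z-Z')\ge\tfrac8{15}-w>0 .$$

The coefficients of $Z$ are rational, so its term in $s^n$ has $\omega$ in
$2n/3+\Z$. By the first inequality, this value is at least $2/3$ if
$n\equiv1\bmod3$, and at least $1/3$ if $n\equiv2\bmod3$. If $3\mid n$, then
$Y^n=s^n/z^n$ contributes nothing to $Z'$, so by the second inequality the value is
at least $1$. In view of (\ref{grad}),
$$\omega(Z)\ge\tfrac13,\qquad\omega(t_1)\ge1,\qquad\omega(t_2)=\tfrac23,\qquad
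\omega(\Phi_{12})\ge\tfrac23 .$$
Thus Lemma \ref{crit} applies. By (\ref{P}) and (\ref{spec}),
$S\equiv T+cT^4+\dots$ modulo $\mathfrak m$, with $c\neq0$. So $\bar t_2$ is not
linear, and $\sigma_2=2/3$. This is (\ref{slope}). By (\ref{Phi}) we have
$\omega(\varphi)\ge1/3$, which is (\ref{bound}).

\smallskip\emph{The case $p=3$.}
By Lucas' theorem, the bracket in (\ref{K}) is congruent to $-d\binom{d-2}{i-1}$
modulo $3$. Put $M_d=dN_d$. Symmetrizing in $i$ and $j$, we get
$$M_d\equiv d\sum_{i+j=d}\binom{d-2}{i-1}M_iM_j\pmod3 .$$
By Cayley's formula for forests of two trees with prescribed roots,
$$\sum_{i+j=d}\binom{d-2}{i-1}i^{i-2}j^{j-2}=2d^{d-3}.$$
Induction gives $M_d\equiv2^{d-1}d^{d-2}\bmod3$. Hence $3\nmid N_d$ whenever
$3\nmid d$, and the lower limit is $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The second inequality follows from (\ref{bound}). For the first, let $g\ge1$ and
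take $\sigma=\sigma_p$. We have just checked the hypotheses of Lemma \ref{crit} for
this $\sigma$. So $U(0,0,\tau)$ has entries in $\cO[[T]]$ and is congruent to
$3\Lambda$ modulo $\mathfrak m$. By Hensel's lemma, its eigenvalues $u_i$ lie in
$\cO[[T]]$, and their differences are units. The idempotents
$$\varepsilon_i=\prod_{j\ne i}\frac{U-u_j}{u_i-u_j}\,e_0$$
of the quantum product form a basis over $\cO[[T]]$. Their Poincar\'e squares
$(\varepsilon_i,\varepsilon_i)$ are units, because at $\tau=0$ they are cube roots
of unity divided by $3$.

We apply the Givental--Teleman theorem \cite{Gi,Te}. It expresses the genus $g$
one-point function
$$\sum_dN_{g,d}\frac{\tau^{3d-2+g}}{(3d-2+g)!}$$
as a finite sum over stable graphs. This sum is a polynomial over $\Q$ in the
$(\varepsilon_i,\varepsilon_i)^{\pm1}$, the coordinates of $e_2$, and finitely many
coefficients of Givental's $R$--matrix, all taken in the basis $\varepsilon_i$. The
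homogeneity recursion for the $R$--matrix gives these coefficients as polynomials
over $\Q$ in the entries of $\mu$ in that basis and the $(u_i-u_j)^{-1}$. Hence the
one-point function lies in $K\otimes_{\cO}\cO[[T]]$, and its radius is at least
$p^{-\sigma_p}$. The first inequality follows as in (\ref{rad}).
\end{proof}

\section{Curves of positive genus}

In positive genus we have obtained only an inequality. We expect it to be sharp.

\begin{conjecture}
For every $g\ge1$ and every prime $p\equiv2\bmod3$, the lower limit of
$v_p(N_{g,d})/d$ equals the right side of (\ref{slope}).
\end{conjecture}

In genus zero, sharpness comes from (\ref{spec}), which recovers $s$ and $\lambda$
algebraically from the potential and its derivatives. In positive genus we know no
such relation. A proof along these lines would have to exclude that the terms of
the graph sum cancel so as to converge on a larger disc.

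\end{document}
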